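\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\Str{{\mathrm{Str}}}
\newcommand\X{\mathcal{X}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator*\osc{osc}
\begin{document}

\title{Global Well-Posedness and Nonlinear Stability of Shock Waves\\
for the Schr\"odinger--Inviscid Burgers System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation coupled to the inviscid Burgers equation has a unique global entropy solution for all data in $H^1(\RR)\times L^\infty(\RR)$ and all values of the coupling constants. For the sign of the coupling considered by Amorim, Dias, Figueira, and LeFloch, the long wave is bounded uniformly in time, and every entropy shock is stable for all times under short waves of small mass. We also prove that the standing shocks which these authors showed to be linearly stable are nonlinearly stable on bounded time intervals, and that their measure--valued linearized solution is the derivative of the nonlinear flow. The proofs combine estimates for Schr\"odinger waves along Lipschitz curves with the variational description of entropy solutions.
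\end{abstract}

\section{Introduction}

\subsection{Background}

Benney's models \cite{Benney} couple a Schr\"odinger equation for a short wave $u$ to an evolution equation for a long wave $v$. Their Cauchy theory is well developed when the second equation is linear or dispersive; see \cite{TH,BOP} and, for recent work, \cite{DaiForlano}. Much less is known when the long wave can break. The basic example is the \emph{Schr\"odinger--inviscid Burgers system}
\begin{equation}\label{sys}
\begin{aligned}
iu_t+u_{xx}&=\alpha vu+\gamma|u|^2u,\\
v_t+(v^2)_x&=\beta(|u|^2)_x,
\end{aligned}
\qquad\qquad t>0,\quad x\in\RR,
\end{equation}
where $u$ is complex, $v$ is real, and $\alpha,\beta,\gamma$ are real constants.

Dias, Figueira, and Oliveira \cite{DFO} constructed smooth solutions for short times, and a nonexistence result on the half--line was obtained in \cite{ADFO}. Global weak solutions have been found for modified systems. Dias and Figueira \cite{DF} treated the flux $av^2-bv^3$ with $b>0$, Dias, Figueira, and Frid \cite{DFF} inserted a coupling function which confines $v$, and Dias and Oliveira \cite{DO} studied a nonlocal transport speed. There are two obstacles in \eqref{sys} itself. After a shock has formed, the equation for $u_x$ contains the singular term $v_xu$. In addition, the energy contains a multiple of $\int v^3$ and is not coercive.

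The closest work to ours is that of Amorim, Dias, Figueira, and LeFloch \cite{ADFL}, where $(\alpha,\beta,\gamma)=(1,\eps,-\eps)$. They linearized \eqref{sys} at a standing shock and bounded the linearized solution in $L^\infty(0,T;H^1\times H^{-1})$ by a function of its data in $H^1\times H^1$. (A similar analysis for solitary waves and a cubic flux is in \cite{DFO2}.) They listed the existence of weak solutions to \eqref{sys} as an open problem, and they expected their linear estimate to have a nonlinear counterpart. To our knowledge, both questions have remained open.

\subsection{Objective of this paper}

We answer both questions. The results are the following.
\begin{enumerate}
\item For all $\alpha,\beta,\gamma$ and all data in $H^1\times L^\infty$, the system \eqref{sys} has a unique global entropy solution, with Lipschitz dependence on the data (Theorem~\ref{thm-global}). If $\beta\ge0$, then $v$ is bounded uniformly in time.
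\item If $\beta\geq0$, every entropy shock of Burgers equation, paired with $u=0$, is stable in $L^2\times L^\infty$ up to a shift, uniformly in time (Theorem~\ref{thm-unif}).
\item The standing shocks of \cite{ADFL}, whose short wave need not decay, are nonlinearly stable on every bounded time interval. The distance to the shock at time $t$ is at most $Ce^{Ct}$ times its initial value (Theorem~\ref{thm-shock}).
\item The difference quotients of the nonlinear flow at these shocks converge to the linearized solution of \cite{ADFL} (Theorem~\ref{thm-lin}). This yields the main theorem of that paper for a larger class of data and with an explicit bound.
\end{enumerate}
We do not prove global existence for large perturbations of a short wave of infinite mass, and we do not claim that the rates in our estimates are optimal.

\subsection{Outline of this paper}

We construct solutions as perturbations of a \emph{reference solution} $(u_*,v_*)$ of one of two kinds.
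\begin{enumerate}
\item[(a)] $u_*=0$, and $v_*$ is any bounded entropy solution to $v_t+(v^2)_x=0$.
\item[(b)] $(\alpha,\beta,\gamma)=(1,\eps,-\eps)$ with $\eps\ge0$, and $(u_*,v_*)=(e^{ibt}r(x),\varphi(x))$, where $b\in\RR$ and the real function $r\in W^{2,\infty}(\RR)$ satisfies
\begin{equation}\label{profile}
r''=(b+\varphi)r-\eps r^3,\qquad \varphi=-\sgn(x)\sqrt{1+\eps r^2}.
\end{equation}
\end{enumerate}
The shocks of \cite{ADFL} are of kind (b). In both cases $u_*$, $\del_xu_*$, and $v_*$ are bounded.

Section~\ref{sec-local} contains the local theory. We remove the term $v_xu$ by working with $u_x-\alpha\theta u$, where $\theta$ is an approximate primitive of $v$. This is a time--dependent version of the quasi--derivative used for singular Sturm--Liouville operators \cite{SS}.

In Section~\ref{sec-global} we bound $v$ in terms of its data and the mass of $u$, without using the energy. A bilinear estimate controls the change of velocity along a characteristic over short times, and the minimizing property of characteristics controls it over long times. Two ideas in the second step come from Hamilton--Jacobi theory: the comparison of mean velocities across time scales, as in Khanin, Khmelev, and Sobolevski\u{\i} \cite{KKS}, and averaging over a family of competing curves, as in Cardaliaguet \cite{Card}. Section~\ref{sec-shock} treats the shocks of kind (b).

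Throughout, $L=i\del_t+\del_x^2$, $S(t)=e^{it\del_x^2}$, and $\Ncal(u,v)=\alpha vu+\gamma|u|^2u$. We write $\|\cdot\|_p$ for the norm of $L^p(\RR)$ and $L^pL^q$ for $L^p(0,T;L^q(\RR))$. All constants may depend on $\alpha,\beta,\gamma$.

\section{Local well-posedness near a reference solution}\label{sec-local}

\subsection{Well-posedness statement}

Let $g$ be locally integrable on $[0,T]\times\RR$. An \emph{entropy solution with source $g$} is a bounded function $v\in C([0,T];L^1_\loc)$ such that $\eta(v)_t+\psi(v)_x\le\eta'(v)g$ for every smooth convex $\eta$, where $\psi'(v)=2v\eta'(v)$. We use two facts from Kruzhkov's theory \cite{Kruzhkov}. If $v_0\in L^\infty$ and $g\in L^1L^\infty$, there is such a solution with data $v_0$, and
\begin{equation}\label{max}
|v|\le\|v_0\|_\infty+\|g\|_{L^1L^\infty}.
\end{equation}
If $v_1,v_2$ have sources $g_1,g_2$, then $V=v_1-v_2$ satisfies
\begin{equation}\label{kato}
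\del_tV_++\del_x\big((v_1+v_2)V_+\big)\le(g_1-g_2)_+ .
\end{equation}
This gives uniqueness and the comparison principle.

Differences of long waves are measured in the space $\X$ with norm
\[
\|V\|_\X^2=\sum_{n\in\mathbb Z}\Big(\int_n^{n+1}|V|\,dx\Big)^2 .
\]
We have $\|V\|_\X\le\min(\|V\|_1,\|V\|_2)$ and $\|V\|_{H^{-1}}\le C\|V\|_\X$. The distance between two pairs is
\[
d(t)=\|u_1(t)-u_2(t)\|_{H^1}+\|v_1(t)-v_2(t)\|_\X .
\]

\begin{definition}\label{def}
Data $(u_0,v_0)$ are \emph{admissible} if $u_0-u_*(0)\in H^1$ and $v_0-v_*(0)\in\X\cap L^\infty$. A pair $(u,v)$ taking such data is a \emph{solution} to \eqref{sys} on $[0,T]$ if $u-u_*\in C([0,T];H^1)$, $Lu=\Ncal(u,v)$ in the sense of distributions, and $v$ is an entropy solution with source $\beta(|u|^2)_x$.
\end{definition}

In case (a) we may take $v_*(0)=v_0$. Hence all data in $H^1\times L^\infty$ are admissible, and no decay of $v_0$ is required.

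\begin{theorem}[Local well-posedness]\label{thm-local}
For admissible data there is a solution on some interval $[0,T]$. The time $T>0$ depends only on bounds for $\|v_0\|_\infty$, for the initial distance to the reference solution, and for $|u_*|+|\del_xu_*|+|v_*|$.

Every solution satisfies $u_x\in L^4L^\infty$. Two solutions on any interval $[0,T]$, with $|u_j|,|v_j|\le B$, satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}d+\|\del_x(u_1-u_2)\|_{L^4L^\infty}\le C\,d(0),
\end{equation}
where $C$ depends only on $B$, $T$, and $\|\del_xu_2\|_{L^4L^\infty}$. In particular, solutions are unique.
\end{theorem}

\subsection{Proof of well-posedness}

We recall the Strichartz and smoothing estimates \cite{KPV}
\begin{equation}\label{kpv}
\|S(t)f\|_{L^4(\RR;L^\infty)}\le C\|f\|_2,\qquad
\sup_x\big\||\del_x|^{1/2}S(t)f(x)\big\|_{L^2(\RR_t)}\le C\|f\|_2 .
\end{equation}
The following trace estimate lets us restrict Schr\"odinger waves to characteristics.

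\begin{lemma}\label{lem-trace}
Let $z$ be a smooth solution to $Lz=0$ on $\RR^2$. Let $\xi$ be a Lipschitz function on an interval $J\subset[0,1]$, with $|\dot\xi|\le\Lambda$, and let $x_0\in\xi(J)$. Then
\[
\int_J|z(t,\xi(t))|^2dt\le C_\Lambda\int_{-1}^2\int_{|x-x_0|\le\Lambda+1}|z|^2\,dx\,dt .
\]
\end{lemma}

\begin{proof}
Extend $\xi$ by constants and set $\tilde z(t,y)=z(t,y+\xi(t))$, so that $L\tilde z=i\dot\xi\tilde z_y$. Fix $\chi\in C_c^\infty((-1,2)\times(-1,1))$ equal to $1$ on $[0,1]\times\{0\}$. Then $Z=\chi\tilde z$ solves $LZ=\del_yG_1+G_0$, with
\[
G_1=(2\chi_y+i\dot\xi\chi)\tilde z,\qquad G_0=(i\chi_t-\chi_{yy}-i\dot\xi\chi_y)\tilde z .
\]
Taking the Fourier transform in time gives $(\del_y^2-\sigma)\widehat Z=\del_y\widehat G_1+\widehat G_0$. As a fundamental solution of $\del_y^2-\sigma$ we choose
\[
\frac{\sinh(\sqrt\sigma|y|)}{2\sqrt\sigma}\quad(\sigma\le1),\qquad\quad
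-\frac{e^{-\sqrt\sigma|y|}}{2\sqrt\sigma}\quad(\sigma>1).
\]
This function and its $y$--derivative are bounded on $[-1,1]$, uniformly in $\sigma\in\RR$. Since $\widehat Z$ is supported in $|y|<1$, it follows that
\[
|\widehat Z(\sigma,0)|\le C\|\widehat G_0(\sigma,\cdot)\|_2+C\|\widehat G_1(\sigma,\cdot)\|_2 .
\]
Plancherel's theorem in time completes the proof.
\end{proof}

For a function $m$ on $[0,T]\times\RR$, define
\[
[m]=\sup\Big\{\int_0^T\!\!\int_\RR |k(t)|\,|m|\,|S(t)f|\,dx\,dt\ :\ \|k\|_{L^2(0,T)}\le1,\ \|f\|_2\le1\Big\}.
\]
This is a norm which is monotone in $|m|$, and $[m]\le T^{1/2}\|m\|_{L^\infty L^2}$. We also set $\|\cdot\|_\Str=\|\cdot\|_{L^\infty L^2}+\|\cdot\|_{L^4L^\infty}$. The next proof is the argument of Christ and Kiselev \cite{CK}.

\begin{lemma}\label{lem-duh}
Suppose that $|F|\le h(t)\,m$, with $h\in L^2(0,T)$ and $[m]<\infty$. Then $Y(t)=\int_0^tS(t-s)F(s)\,ds$ belongs to $C([0,T];L^2)$, and $\|Y\|_\Str\le C\|h\|_{L^2}[m]$.
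\end{lemma}

\begin{proof}
We may assume $\|h\|_{L^2}=[m]=1$. By duality, $f(t)=S(-t)Y(t)$ satisfies $\|f(t)-f(s)\|_2\le\|h\|_{L^2(s,t)}$. This gives continuity and the $L^\infty L^2$ bound.

Choose nested partitions of $[0,T]$ into $2^n$ intervals, each carrying the mass $2^{-n}$ of $h^2$. Let $f_n$ be the step function which agrees with $f$ at the left endpoints. Then $f_0=0$ and $f_n\to f$ uniformly in $L^2$. The difference $f_{n+1}-f_n$ has $2^{n+1}$ steps, each of norm at most $2^{-n/2}$. By \eqref{kpv}, $\|S(t)(f_{n+1}-f_n)\|_{L^4L^\infty}\le C2^{n/4}2^{-n/2}$, which is summable.
\end{proof}

\begin{lemma}\label{lem-V}
Let $T\le1$, and let $v_1,v_2$ be entropy solutions with sources $g_1,g_2$ and $|v_j|\le B$. Then $V=v_1-v_2$ satisfies
\[
\|V\|_{L^\infty(0,T;\X)}+[V]\le C_B\big(\|V(0)\|_\X+\|g_1-g_2\|_{L^1L^2}\big),
\]
and $V\in C([0,T];\X)$ when the right--hand side is finite.
\end{lemma}

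\begin{proof}
Set $a=v_1+v_2$ and $g=g_1-g_2$. By \eqref{kato}, $|V|_t+(a|V|)_x\le|g|$, with $|a|\le2B$. Integration over a trapezoid gives
\[
\sup_t\int_n^{n+1}|V(t)|\le\int_{I_n}|V(0)|+\int_0^T\!\!\int_{I_n}|g|,\qquad I_n=[n-2B,n+1+2B].
\]
Square summation proves the first bound, and dominated convergence proves continuity in $\X$.

To estimate $[V]$, it suffices by Fatou's lemma to consider a continuous $k$ and a Schwartz function $f$, both of norm at most $1$. Let $\zeta$ be Lipschitz and compactly supported, with $0\le\zeta\le|k|\,|S(t)f|$. Define
\[
\phi(t,x)=\sup\Big\{\int_t^T\zeta(s,\xi(s))\,ds\ :\ \xi(t)=x,\ |\dot\xi|\le2B\Big\}.
\]
This function is nonnegative, Lipschitz, and compactly supported, and it vanishes at $t=T$. Considering curves which begin with a straight segment, we find $\phi_t+c\phi_x\le-\zeta$ for all $|c|\le2B$ at every point of differentiability. Hence, with $\phi$ as a test function,
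\[
\iint|V|\zeta\le-\iint|V|(\phi_t+a\phi_x)\le\int|V(0)|\,\phi(0)+\iint|g|\,\phi .
\]
Lemma~\ref{lem-trace} and the conservation of $\|S(t)f\|_2$ give
\[
\sum_n\ \sup_{[0,T]\times[n,n+1]}\phi^2\le C_B .
\]
We conclude by the Cauchy--Schwarz inequality in $n$, letting $\zeta$ increase to $|k|\,|S(t)f|$.
\end{proof}

We now set up the iteration. Call $(u,v)$ a \emph{$B$--pair} on $[0,T]$ if $u-u_*\in C([0,T];H^1)$, if $v$ is an entropy solution with source $\beta(|u|^2)_x$, and if
\[
|u|\le B,\qquad |v|\le B,\qquad |Lu|\le|\alpha|B^2+|\gamma|B^3 .
\]
Let $u^+$ be the tempered solution to $Lu^+=\Ncal(u,v)$ with $u^+(0)=u(0)$. A solution bounded by $B$ is a $B$--pair with $u^+=u$.

Put $K(x)=\frac12e^{-|x|}$ and $\theta=-K'*v$. Since $K-K''$ is the Dirac mass, the second equation in \eqref{sys} gives
\begin{equation}\label{theta}
\theta_x=v-K*v,\qquad \theta_t=(\beta|u|^2-v^2)-K*(\beta|u|^2-v^2).
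\end{equation}
Thus $\theta$ is bounded and Lipschitz in $(t,x)$. As $u\in L^\infty H^1_\loc$ and $u_t\in L^\infty H^{-1}_\loc$, the product rule applies, and it yields
\[
L(\theta u)=(vu)_x+\theta Lu+(\theta+i\theta_t)u+(v-2K*v)u_x .
\]
The singular term $(vu)_x$ therefore cancels in the combination
\begin{equation}\label{q}
L(u^+_x-\alpha\theta u)=F:=\gamma(|u|^2u)_x-\alpha\big(\theta Lu+(\theta+i\theta_t)u+(v-2K*v)u_x\big).
\end{equation}
We measure differences in the norm $\tn U=\|U\|_{L^\infty H^1}+[LU]$.

\begin{proposition}\label{prop}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be $B$--pairs on $[0,T]$, and set $U=u_1-u_2$, $V=v_1-v_2$, and $U^+=u_1^+-u_2^+$. Let $h(t)=1+\|\del_xu_2(t)\|_\infty$. Assume that $\omega:=\|h\|_{L^2(0,T)}\le1$ and that $E:=d(0)+\omega\tn U$ is finite. Then $U^+\in C([0,T];H^1)$ and
\begin{equation}\label{contr}
\|V\|_{L^\infty(0,T;\X)}+\tn{U^+}+\|U_x^+\|_{L^4L^\infty}\le C_B\,E .
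\end{equation}
\end{proposition}

\begin{proof}
Note that $T^{1/2}\le\omega\le1$. The difference of the sources is $2\beta\Real(\overline{u_1}U_x+\overline U\del_xu_2)$, whose norm in $L^1L^2$ is at most $C_B\omega\tn U$. Lemma~\ref{lem-V} gives
\[
\|V\|_{L^\infty(0,T;\X)}+[V]\le C_BE .
\]
Since $|LU^+|\le C_B(|U|+|V|)$ and $[U]\le\omega\tn U$, we obtain $[LU^+]\le C_BE$. Applying Lemma~\ref{lem-duh} with weight $1$ to $LU^+$ and to $LU$, we find
\[
\|U^+\|_\Str+\|U\|_\Str\le C_BE .
\]

It remains to estimate $U^+_x$. The operators $K*$ and $K'*$ map $\X$ continuously into $L^2\cap L^\infty$. Hence
\[
Z=\theta_1u_1-\theta_2u_2=\theta_1U-(K'*V)u_2
\]
belongs to $C([0,T];L^2)$, and $\|Z\|_\Str\le C_BE$. By \eqref{q}, the function $Q=U_x^+-\alpha Z$ solves $LQ=F_1-F_2$, with $\|Q(0)\|_2\le C_Bd(0)$. We expand each difference so that the only factors of $u_x$ are $U_x$ and $\del_xu_2$. In view of \eqref{theta} and $|K'|=K$, this gives
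\[
|F_1-F_2|\le C_B\,h(t)\,m,\qquad m=|V|+|U|+K*(|V|+|U|)+|U_x|+|LU| .
\]
We have $[m]\le C_B(E+\tn U)$. By Lemma~\ref{lem-duh}, $Q\in C([0,T];L^2)$ and
\[
\|Q\|_\Str\le C_B\big(d(0)+\omega E+\omega\tn U\big)\le C_BE .
\]
Since $U_x^+=Q+\alpha Z$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let $U_0=u_0-u_*(0)$, let $d_0$ be the initial distance to the reference solution, and put
\[
B=1+\sup|u_*|+\sup|v_*|+\|v_0\|_\infty+\|U_0\|_{H^1}.
\]
Start from $u^0=u_*+S(t)U_0$. Given $u^n$, let $v^n$ be the entropy solution with data $v_0$ and source $\beta(|u^n|^2)_x$, and set $u^{n+1}=(u^n)^+$. Let $R$ be a large multiple of $C_B(1+d_0)$. We claim that, for small $T$, each $(u^n,v^n)$ is a $B$--pair and
\begin{equation}\label{ball}
\tn{u^n-u_*}+\|\del_x(u^n-u_*)\|_{L^4L^\infty}\le R .
\end{equation}

For $n=0$, the bound \eqref{ball} follows from \eqref{kpv}. If the claim holds for $n$, then Proposition~\ref{prop} with $u_2=u_*$ gives \eqref{ball} for $n+1$, because $\omega\le CT^{1/2}$. The bound on $Lu^n$ holds by construction. Next, \eqref{ball} implies that $u^n-u^0$ has norm at most $T^{1/2}R$ in $L^\infty L^2$ and at most $2R$ in $L^\infty H^1$. Thus $|u^n-u^0|\le CT^{1/4}R\le1$, and $|u^n|\le B$. Finally, \eqref{max} gives
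\[
|v^n|\le\|v_0\|_\infty+CBT^{3/4}(1+R)\le B .
\]
This proves the claim.

Now apply Proposition~\ref{prop} to consecutive iterates, for which $d(0)=0$ and $\omega\le CT^{1/4}(1+R)$. For small $T$ we obtain
\[
\|v^{n+1}-v^n\|_{L^\infty(0,T;\X)}+\tn{u^{n+2}-u^{n+1}}\le\tfrac12\tn{u^{n+1}-u^n}.
\]
So $(u^n-u_*,v^n-v_*)$ converges in $C([0,T];H^1\times\X)$. The sources converge in $L^1_\loc$, and the limit is a solution.

Let $(u,v)$ be any solution. Lemma~\ref{lem-V} and the inequality $|L(u-u_*)|\le C(|u-u_*|+|v-v_*|)$ show that $\tn{u-u_*}$ is finite on each short interval. Proposition~\ref{prop} with $u_2=u_*$ then gives $u_x\in L^4L^\infty$. For two solutions we have $U^+=U$. We divide $[0,T]$ into intervals on which $\omega\le\min(1,1/(2C_B))$, absorb the term $\omega\tn U$ in \eqref{contr}, and iterate. This proves \eqref{lip}.
\end{proof}

\section{Global solutions and uniform stability for finite mass}\label{sec-global}

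\subsection{Stability statement}

In this section $u_*=0$, and $M=\|u_0\|_2^2$ denotes the mass.

\begin{theorem}[Global well-posedness]\label{thm-global}
Let $\alpha,\beta,\gamma\in\RR$ and $(u_0,v_0)\in H^1(\RR)\times L^\infty(\RR)$. Then \eqref{sys} has a unique solution on $[0,+\infty)$, and $\|u(t)\|_2^2=M$.
\begin{enumerate}
\item If $\beta\ge0$, there is a constant $C_0=C_0(\alpha,\beta,\gamma)$ such that
\begin{equation}\label{kappa}
\sup_{t\ge0}\|v(t)\|_\infty\le\|v_0\|_\infty+\kappa,\qquad
\kappa:=C_0\big(M+M^{1/3}(1+\|v_0\|_\infty)^{1/3}\big).
\end{equation}
\item If $\beta<0$, then $\|v(t)\|_\infty\le C\log^{4/3}(2+t)$, where $C$ depends on the data only through $M$ and $\|v_0\|_\infty$.
\end{enumerate}
Two solutions with $d(0)<\infty$ satisfy $\sup_{[0,T]}d\le C\,d(0)$, where $C$ depends only on $T$ and on bounds for the data in $H^1\times L^\infty$.
\end{theorem}

Given $v_->v_+$, let $\overline v(x)$ be equal to $v_-$ for $x<0$ and to $v_+$ for $x>0$.

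\begin{theorem}[Stability of shocks, uniformly in time]\label{thm-unif}
Let $\beta\ge0$ and $(u_0,v_0)\in H^1\times L^\infty$, and suppose that
\[
\lambda:=\|v_0-\overline v\|_\infty+\kappa<\tfrac12(v_--v_+).
\]
Then there is a Lipschitz function $y$, with $y(0)=0$ and $|\dot y-(v_-+v_+)|\le2\lambda$, such that
\[
\|u(t)\|_2=\|u_0\|_2,\qquad \|v(t)-\overline v(\cdot-y(t))\|_\infty\le\lambda\qquad\text{for all }t\ge0 .
\]
\end{theorem}

No smallness of $\del_xu_0$ is needed here.

\subsection{Proof of stability}

The first step is to bound the time integral of the force $(|u|^2)_x$ along a curve by the mass. The absolute value must stay outside the integral.

\begin{lemma}\label{lem-bil}
Let $J$ be a compact interval of length at most $\tau$. Let $u\in C(J;L^2)$ have spatial Fourier support in a fixed compact set, with $Lu\in L^1(J;L^2)$. If $\xi$ is Lipschitz and $|\dot\xi-c|\le\tau^{-1/2}$ for some $c\in\RR$, then
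\[
\Big|\int_J(|u|^2)_x(t,\xi(t))\,dt\Big|\le C_1\big(\|u\|_{L^\infty(J;L^2)}+\|Lu\|_{L^1(J;L^2)}\big)^2,
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Both sides are invariant under the Galilean transformation $e^{-i(cx/2+c^2t/4)}u(t,x+ct)$ and the scaling $\tau^{1/4}u(\tau t,\tau^{1/2}x)$. We may thus assume that $J\subset[0,1]$ and $|\dot\xi|\le1$. We insert Duhamel's formula for each of the two factors of $u$. It then suffices to prove, for all subintervals $J\subset[0,1]$ and for $z_j=S(t)f_j$ with compact Fourier support, that
\begin{equation}\label{bil}
\Big|\int_J(\overline{z_1}\,\del_xz_2)(t,\xi(t))\,dt\Big|\le C\|f_1\|_2\|f_2\|_2 .
\end{equation}

Write $f=\sum_Nf^N$, where $f^1$ contains the frequencies of modulus at most $1$ and $f^N$, for $N=2,4,8,\dots$, contains those of modulus in $(N/2,N]$. Let $z^N=S(t)f^N$. Lemma~\ref{lem-trace}, the smoothing estimate in \eqref{kpv} (or mass conservation if $N=1$), and Bernstein's inequality give
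\begin{equation}\label{dy}
\|\del_x^kz^N(t,\xi(t))\|_{L^2(J)}\le CN^{k-1/2}\|f^N\|_2,\qquad
|\del_x^kz^N|\le CN^{k+1/2}\|f^N\|_2 .
\end{equation}
These hold for $k=0,1,2$, and also for $k=-1$ if $N\ge2$.

Let $I$ be the contribution of $(f_1^{N_1},f_2^{N_2})$ to the integral in \eqref{bil}, with both pieces normalized in $L^2$. If $N_2\le N_1$, the Cauchy--Schwarz inequality gives $|I|\le C(N_2/N_1)^{1/2}$. If $N_2>N_1$, set $\zeta=-i\del_x^{-1}z_2^{N_2}$. Then $\zeta_t=\del_xz_2^{N_2}$, so that along the curve
\[
\del_xz_2^{N_2}=\frac d{dt}\zeta(t,\xi(t))-\dot\xi\,\zeta_x .
\]
We integrate the first term by parts, using $\frac d{dt}z_1^{N_1}(t,\xi(t))=(i\del_x^2+\dot\xi\del_x)z_1^{N_1}$. By \eqref{dy}, the boundary terms, the remaining integral, and the term containing $\dot\xi\zeta_x$ are bounded by constant multiples of
\[
(N_1/N_2)^{1/2},\qquad (N_1/N_2)^{3/2},\qquad (N_1N_2)^{-1/2},
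\]
respectively. In all cases $|I|\le C\min(N_1/N_2,N_2/N_1)^{1/2}$, and Schur's test gives \eqref{bil}.
\end{proof}

Now let $(u,v)$ be a solution on $[0,T]$. The mass is conserved, since $u\in C([0,T];H^1)$, $u_t\in L^\infty H^{-1}$, and the potential $\alpha v+\gamma|u|^2$ is real. Set
\[
A=\|v\|_{L^\infty L^\infty},\qquad \tau=\frac{c_0}{1+A+M^2},
\]
where $c_0>0$ is small and depends only on $\alpha,\beta,\gamma$. On an interval $J\subset[0,T]$ with $|J|\le\tau$, we have
\[
\begin{aligned}
\|u\|_{L^4(J;L^\infty)}&\le C\big(M^{1/2}+\|Lu\|_{L^1(J;L^2)}\big),\\
\|Lu\|_{L^1(J;L^2)}&\le\big(|\alpha|A\tau+|\gamma|\tau^{1/2}\|u\|^2_{L^4(J;L^\infty)}\big)M^{1/2}.
\end{aligned}
\]
A continuity argument in the length of $J$ yields
\begin{equation}\label{short}
\|u\|_{L^4(J;L^\infty)}\le CM^{1/2},\qquad \|Lu\|_{L^1(J;L^2)}\le M^{1/2}.
\end{equation}

To have classical characteristics, we smooth the source. Let $\chi\ge0$ be a Schwartz function with integral $1$ and compact Fourier support. Put $u^n=u*(n\chi(n\,\cdot))$ and $P=\beta|u^n|^2$. Then $u^n$ has mass at most $M$ and satisfies \eqref{short}, and $u^n\in C^1([0,T];H^k)$ for every $k$. Let $v^n$ be the entropy solution with data $v_0$ and source $P_x$.

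We use the classical variational formula for $v^n$; see \cite{Lions,CS}. If $w_0$ is a primitive of $v_0$, then $v^n=w_x$, where
\[
w(t,x)=\min_{\xi(t)=x}\Big\{w_0(\xi(0))+\int_0^t\Big(\frac{\dot\xi^2}4+P(s,\xi)\Big)ds\Big\}.
\]
The minimum is attained, and $v^n$ is locally of bounded variation for $t>0$. Every minimizer is of class $C^2$, and $p=\dot\xi/2$ satisfies $\dot p=P_x(s,\xi)$. Moreover, $p(t)=w_x(t,x)$ whenever this derivative exists. Variation of the starting point gives
\begin{equation}\label{transv}
w_0(\xi(0)+h)-w_0(\xi(0))\ge p(0)h+o(h)\qquad(h\to0),
\end{equation}
and in particular $|p(0)|\le\|v_0\|_\infty$.

\begin{lemma}\label{lem-osc}
Every minimizer on $[0,t]\subset[0,T]$ satisfies, uniformly in $n$,
\[
\osc_{[0,t]}p\le
\begin{cases}
CM+C(M/\tau)^{1/3}, & \beta\ge0,\\
CM+CM^{1/2}\tau^{-1/4}\log(2+T/\tau), & \beta<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume $\beta M\neq0$. Let $J=[t_0,t_1]\subset[0,t]$, and suppose first that $|J|\le\tau$. As long as $|\dot\xi(s)-\dot\xi(t_0)|\le\tau^{-1/2}$, Lemma~\ref{lem-bil} and \eqref{short} give
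\[
|\dot\xi(s)-\dot\xi(t_0)|\le8|\beta|C_1M .
\]
For small $c_0$, the right--hand side is strictly less than $\tau^{-1/2}$. By continuity, the bound holds on all of $J$. Thus
\begin{equation}\label{osc-short}
\osc_J\dot\xi\le CM\qquad\text{if }|J|\le\tau .
\end{equation}

For a general $J$, let $\overline\xi$ be the affine function which agrees with $\xi$ at $t_0$ and $t_1$, and let $c_J$ be its slope. Comparing $\xi$ with $\overline\xi+\zeta$, where $\zeta\in H^1_0(J)$, we obtain
\begin{equation}\label{compete}
\frac14\int_J|\dot\xi-c_J|^2+\int_JP(s,\xi)\le\frac14\int_J\dot\zeta^2+\int_JP(s,\overline\xi+\zeta).
\end{equation}

If $\beta>0$, then $P\ge0$ and $\int P\,dx\le\beta M$. Let $\ell(s)$ be the distance from $s$ to the endpoints of $J$. Take $\zeta=\sigma(\beta M)^{1/3}\ell^{2/3}$ and average over $\sigma\in[0,1]$. For each $s$,
\[
\int_0^1P(s,\overline\xi+\zeta)\,d\sigma\le(\beta M)^{2/3}\ell(s)^{-2/3},
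\]
and $\dot\zeta^2$ obeys the same bound. Hence
\begin{equation}\label{mean1}
\frac1{|J|}\int_J|\dot\xi-c_J|^2\le C\Big(\frac M{|J|}\Big)^{2/3}.
\end{equation}
If $\beta<0$, we take $\zeta=0$. Since $P\le0$, \eqref{compete} and \eqref{short} give, for $|J|>\tau$,
\begin{equation}\label{mean2}
\frac1{|J|}\int_J|\dot\xi-c_J|^2\le\frac{4|\beta|}{|J|}\int_J\|u^n\|_\infty^2\le CM\tau^{-1/2}.
\end{equation}

Given $s\in[0,t]$, form intervals $[0,t]=J_0\supset J_1\supset\dots\supset J_m\ni s$ by bisection, stopping as soon as $|J_m|\le\tau$. By \eqref{osc-short},
\[
|\dot\xi(s)-c_{J_0}|\le CM+\sum_{k<m}|c_{J_{k+1}}-c_{J_k}|
\le CM+2\sum_{k<m}\Big(\frac1{|J_k|}\int_{J_k}|\dot\xi-c_{J_k}|^2\Big)^{1/2}.
\]
If $\beta>0$, \eqref{mean1} bounds the sum by a geometric series of size $C(M/\tau)^{1/3}$. If $\beta<0$, we use \eqref{mean2} and $m\le C\log(2+T/\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
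Let $A_0=\|v_0\|_\infty$. The function $|v^n|$ is at most $A_0$ plus the bound in Lemma~\ref{lem-osc}. The sources $\beta(|u^n|^2)_x$ converge to $\beta(|u|^2)_x$ in $L^1L^2$. By Lemma~\ref{lem-V}, $v^n\to v$ in $C([0,T];L^1_\loc)$, so $A$ obeys the same bound.

For $\beta\ge0$, this reads
\[
A\le A_0+C\big(M+M^{1/3}(1+A)^{1/3}\big).
\]
Young's inequality gives $1+A\le C(1+A_0+M)$. Inserting this into Lemma~\ref{lem-osc}, we obtain, for a suitable $C_0$,
\begin{equation}\label{osc-kappa}
\osc_{[0,t]}p\le\kappa
\end{equation}
along every minimizer, and hence $A\le A_0+\kappa$. For $\beta<0$, the bound reads
\[
A\le C+C(1+A)^{1/4}\big(\log(2+T)+\log(2+A)\big),
\]
with $C$ depending on $M$ and $A_0$. Young's inequality gives $A\le C\log^{4/3}(2+T)$.

It remains to bound $u$ in $H^1$. Let $q=u_x-\alpha\theta u$. By \eqref{theta} and \eqref{q}, with $u^+=u$,
\[
\|Lq(t)\|_2\le C_{A,M}\big(1+\|u(t)\|_\infty^2\big)\big(1+\|q(t)\|_2\big).
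\]
By \eqref{short}, $\int_0^T\|u\|_\infty^2\,dt$ is bounded in terms of $T,A,M$. Gronwall's lemma then bounds $\|q(t)\|_2$, and hence $\|u(t)\|_{H^1}$, in terms of $T$ and the size of the data.

The existence time in Theorem~\ref{thm-local} depends only on $\|u\|_{H^1}+\|v\|_\infty$, provided we choose $v_*$ anew at each starting time. The solution is therefore global. Strichartz estimates for $q$ bound $\|u_x\|_{L^4L^\infty}$ in the same terms, and the last assertion follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unif}]
We first prove the assertion for $v^n$. Let $\delta=\|v_0-\overline v\|_\infty$. No minimizer starts at the origin, since \eqref{transv} would then give $v_--\delta\le p(0)\le v_++\delta$. By \eqref{transv} and \eqref{osc-kappa}, every minimizer is thus of one of two types:
\[
\xi_-(0)<0\ \text{ and }\ |p-v_-|\le\lambda\ \text{ throughout},\qquad
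\xi_+(0)>0\ \text{ and }\ |p-v_+|\le\lambda\ \text{ throughout}.
\]
The two ranges of $p$ are disjoint.

Minimizers $\xi_-$ and $\xi_+$ on $[0,t]$ cannot meet at a time $s<t$. Otherwise, following one of them up to time $s$ and the other afterwards would produce a minimizer with a corner. Hence $\xi_-(t)\le\xi_+(t)$. Every point is the endpoint of a minimizer, and both types occur because their speeds are bounded. We may therefore define
\[
y_n(t)=\sup\xi_-(t)=\inf\xi_+(t),
\]
and we have $\|v^n(t)-\overline v(\cdot-y_n(t))\|_\infty\le\lambda$.

The restriction of a minimizer to $[0,s]$ is a minimizer of the same type. The two formulas for $y_n$ and the bound on the speeds then show that $y_n$ is Lipschitz, with $y_n(0)=0$. The Rankine--Hugoniot relation gives $\dot y_n=v^n(t,y_n-)+v^n(t,y_n+)$ almost everywhere, so that $|\dot y_n-(v_-+v_+)|\le2\lambda$. A subsequence of $y_n$ converges locally uniformly, while $v^n(t)\to v(t)$ in $L^1_\loc$ for each $t$. The theorem follows.
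\end{proof}

\section{Nonlinear stability of standing shocks}\label{sec-shock}

\subsection{Stability statement}

We now take a reference solution $(e^{ibt}r,\varphi)$ of kind (b). Constants in this section may depend on it.

\begin{theorem}[Nonlinear stability]\label{thm-shock}
For each $B_0\ge1$ there is a constant $C$ with the following property. Let $T>0$, and suppose that $\|v_0\|_\infty\le B_0$ and
\[
d_0:=\|u_0-r\|_{H^1}+\|v_0-\varphi\|_\X\le C^{-1}e^{-CT}.
\]
Then \eqref{sys} has a unique solution on $[0,T]$, with $|v|\le C$ and
\begin{equation}\label{stab}
\|u(t)-e^{ibt}r\|_{H^1}+\|v(t)-\varphi\|_\X\le Ce^{Ct}d_0 .
\end{equation}
Moreover, if $\lambda(t)=Ce^{Ct}(d_0+\|v_0-\varphi\|_\infty)$, then
\begin{equation}\label{point}
|v(t,x)-\varphi(x)|\le\lambda(t)\qquad\text{for almost every $x$ with }|x|\ge\lambda(t).
\end{equation}
\end{theorem}

The linearized system of \cite{ADFL} is
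\begin{equation}\label{lin}
\begin{aligned}
iU_t+U_{xx}&=(\varphi+b-2\eps r^2)U-\eps r^2\overline U+rV,\\
V_t+2(\varphi\widetilde V)_x&=2\eps(r\Real U)_x,\qquad\qquad V=\widetilde V+\Psi(t)\delta_\Sigma,
\end{aligned}
\end{equation}
where $\delta_\Sigma$ is the Dirac measure on the line $x=0$. Its solutions are understood in the sense of distributions, in the class $U\in L^\infty H^1$, $\widetilde V\in L^\infty L^2$, $\Psi\in L^\infty(0,T)$. In \cite{ADFL}, the absence of $\delta_\Sigma$ from the flux is part of the definition, following \cite{LeFloch}. Here it is a consequence of the nonlinear problem. For a scalar conservation law, differentiability with respect to the data was studied by Bouchut and James \cite{BJ}.

\begin{theorem}[Justification of the linearization]\label{thm-lin}
Let $T>0$, $U_0\in H^1$, and $V_0\in L^2\cap L^\infty$. For small $\delta>0$, let $(u^\delta,v^\delta)$ be the solution with data $(r+\delta U_0,\varphi+\delta V_0)$. As $\delta\to0$, the quotients
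\[
U^\delta=\frac{e^{-ibt}u^\delta-r}\delta,\qquad V^\delta=\frac{v^\delta-\varphi}\delta
\]
converge weakly--$*$ in $L^\infty(0,T;H^1\times H^{-1})$, and $U^\delta$ converges locally uniformly. The limit is the unique solution to \eqref{lin} with data $(U_0,V_0)$. It satisfies, with $C$ independent of $T$ and of the data,
\[
\|U(t)\|_{H^1}+\|V(t)\|_{H^{-1}}\le Ce^{Ct}\big(\|U_0\|_{H^1}+\|V_0\|_\X\big).
\]
\end{theorem}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem~\ref{thm-shock}]
Write $g=\eps(|u|^2)_x$, $g_*=\eps(r^2)_x$, and $e(t)=\|g(t)-g_*\|_\infty$. Consider the local solution for as long as
\begin{equation}\label{boot}
\|u(t)-u_*(t)\|_{H^1}\le1,\qquad\int_0^te\,ds\le1 .
\end{equation}
Set $\Lambda(t)=B_0+\|\varphi\|_\infty\int_0^te\,ds$ and $W=(\Lambda^2+\eps r^2)^{1/2}$. The functions $\pm W$ are entropy solutions with sources $g_*\pm\Lambda\Lambda'/W$. Since $\Lambda\ge1$, we have $W\le\|\varphi\|_\infty\Lambda$, and hence $\Lambda\Lambda'/W\ge e$. The comparison principle gives $|v|\le W$. Under \eqref{boot}, both $u$ and $v$ are thus bounded independently of time.

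We apply \eqref{lip} with $u_2=u_*$ on successive intervals of length at most $1$. Since $e\le C\|u-u_*\|_{W^{1,\infty}}$, we obtain \eqref{stab} together with
\begin{equation}\label{eint}
\int_0^te\,ds\le Ce^{Ct}d_0 .
\end{equation}
After enlarging $C$ in the hypothesis on $d_0$, these bounds improve \eqref{boot} by a factor $1/2$ for $t\le T$. By Theorem~\ref{thm-local} and continuity, the solution exists and satisfies them on $[0,T]$.

To prove \eqref{point}, let $\mu=|\varphi|\in W^{1,\infty}$, and define $\nu$ and $y$ by
\[
\nu'=2\|\mu'\|_\infty\nu+e,\qquad\nu(0)=\|v_0-\varphi\|_\infty,\qquad y(t)=2\int_0^t\nu\,ds .
\]
Consider the barriers
\[
v^\pm(t,x)=\sgn(\pm y(t)-x)\,\mu(x)\pm\nu(t).
\]
Each has a single downward jump, which moves at the Rankine--Hugoniot speed $\pm2\nu$. Hence $v^\pm$ is an entropy solution, and its source is
\[
g_*\pm\big(\nu'+2\nu\mu'\sgn(\pm y-x)\big).
\]
The expression in parentheses is at least $e$. By comparison, $v^-\le v\le v^+$, so $|v-\varphi|\le\nu$ for $|x|>y$. By \eqref{eint}, both $\nu$ and $y$ are at most $\lambda$.
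\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lin}]
Apply Theorem~\ref{thm-shock} with $B_0=1+\|\varphi\|_\infty$. By \eqref{stab}, the family $(U^\delta,V^\delta)$ is bounded in $L^\infty(0,T;H^1\times\X)$, and every limit satisfies the stated estimate. By the Schr\"odinger equation, $U^\delta_t$ is bounded in $L^\infty H^{-1}$. Along a subsequence, $U^\delta$ therefore converges locally uniformly to some $U\in L^\infty H^1$.

The equation for $V^\delta$ is
\[
V^\delta_t+\Phi^\delta_x=\eps\big(2r\Real U^\delta+\delta|U^\delta|^2\big)_x,\qquad\Phi^\delta=(v^\delta+\varphi)V^\delta .
\]
By \eqref{point}, outside a strip $|x|\le C\delta$ we have $|V^\delta|\le C$ and $\Phi^\delta=2\varphi V^\delta+O(\delta)$. Inside the strip, $V^\delta$ and $\Phi^\delta$ are $O(1/\delta)$. Along a further subsequence, in the sense of measures,
\[
V^\delta\rightharpoonup V=\widetilde V+\Psi(t)\delta_\Sigma,\qquad
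\Phi^\delta\rightharpoonup2\varphi\widetilde V+\Gamma(t)\delta_\Sigma,
\]
where $\widetilde V$, $\Psi$, and $\Gamma$ are bounded. Test the limit equation with $\psi(t)\,\sigma\chi(x/\sigma)$, where $\psi\in C_c^\infty(0,T)$, $\chi\in C_c^\infty(\RR)$, $\chi(0)=0$, and $\chi'(0)=1$. Letting $\sigma\to0$ leaves $\int\Gamma\psi\,dt=0$. So $\Gamma=0$, and the second equation in \eqref{lin} holds. The first holds because $r$ is continuous and $\delta V^\delta U^\delta\to0$ in $L^1_\loc$. The data pass to the limit in the weak formulation.

On each half--line, $Y=\varphi\widetilde V$ solves
\[
Y_t+2\varphi Y_x=2\eps\varphi\,(r\Real U)_x .
\]
There $\varphi$ is Lipschitz, $|\varphi|\ge1$, and backward characteristics move away from $x=0$. Integration along characteristics gives
\begin{equation}\label{Vt}
\|\widetilde V(t)\|_2\le C_T\Big(\|V_0\|_2+\int_0^t\|U\|_{H^1}ds\Big).
\end{equation}
Thus $(U,V)$ belongs to the required class.

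It remains to prove uniqueness for \eqref{lin}, which also gives the convergence of the whole family. Let $(U,V)$ be a solution with zero data. Its primitive in time is again such a solution, so we may assume that $(U,V)$ is Lipschitz in time with values in $H^1\times H^{-1}$. Put $I(t)=\int_0^t\|U\|_{H^1}^2ds$. The estimate \eqref{Vt}, the second equation in \eqref{lin}, and the first equation paired with $U$ give in turn
\[
\|\widetilde V(t)\|_2^2+\|V(t)\|_{H^{-1}}^2+\|U(t)\|_2^2\le C_TI(t).
\]
Pairing the first equation with $U_t$ and using the second, we find
\[
\frac d{dt}\Big(\|U_x\|_2^2+\int\big((\varphi+b-2\eps r^2)|U|^2-\eps r^2\Real(U^2)\big)dx+2\langle V,r\Real U\rangle\Big)
=4\int\varphi\widetilde V(r\Real U)_x\,dx .
\]
After integration in time, Young's inequality yields $\|U(t)\|_{H^1}^2\le C_TI(t)$. By Gronwall's lemma $U=0$, and then $V=0$.
\end{proof}

\small
\begin{thebibliography}{99}

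\bibitem{ADFL} P.~Amorim, J.-P.~Dias, M.~Figueira, and P.G.~LeFloch, The linear stability of shock waves for the nonlinear Schr\"odinger--inviscid Burgers system, J. Dynam. Differential Equations 25 (2013); arXiv:1202.5837.

\bibitem{ADFO} S.~Antontsev, J.-P.~Dias, M.~Figueira, and F.~Oliveira, Non-existence of global solutions for a quasilinear Benney system, J. Math. Fluid Mech. 13 (2011).

\bibitem{BOP} D.~Bekiranov, T.~Ogawa, and G.~Ponce, Weak solvability and well-posedness of a coupled Schr\"odinger--Korteweg de Vries equation for capillary-gravity wave interactions, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{Benney} D.J.~Benney, A general theory for interactions between short and long waves, Stud. Appl. Math. 56 (1977).

\bibitem{BJ} F.~Bouchut and F.~James, Differentiability with respect to initial data for a scalar conservation law, in: Hyperbolic Problems: Theory, Numerics, Applications, Birkh\"auser, 1999.

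\bibitem{CS} P.~Cannarsa and C.~Sinestrari, Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control, Birkh\"auser, 2004.

\bibitem{Card} P.~Cardaliaguet, Weak solutions for first order mean field games with local coupling, in: Analysis and Geometry in Control Theory and its Applications, Springer, 2015.

\bibitem{CK} M.~Christ and A.~Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

\bibitem{DaiForlano} P.~Dai and J.~Forlano, Local and global well-posedness for the extended Schr\"odinger--Benjamin--Ono system, arXiv:2606.19250.

\bibitem{DF} J.-P.~Dias and M.~Figueira, Existence of weak solutions for a quasilinear version of Benney equations, J. Hyperbolic Differ. Equ. 4 (2007).

\bibitem{DFF} J.-P.~Dias, M.~Figueira, and H.~Frid, Vanishing viscosity with short wave--long wave interactions for systems of conservation laws, Arch. Ration. Mech. Anal. 196 (2010).

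\bibitem{DFO} J.-P.~Dias, M.~Figueira, and F.~Oliveira, Existence of local strong solutions for a quasilinear Benney system, C. R. Math. Acad. Sci. Paris 344 (2007).

\bibitem{DFO2} J.-P.~Dias, M.~Figueira, and F.~Oliveira, Existence and linearized stability of solitary waves for a quasilinear Benney system, arXiv:1403.0199.

\bibitem{DO} J.-P.~Dias and F.~Oliveira, On a quasilinear non-local Benney system, arXiv:1512.00837.

\bibitem{KPV} C.E.~Kenig, G.~Ponce, and L.~Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991).

\bibitem{KKS} K.~Khanin, D.~Khmelev, and A.~Sobolevski\u{\i}, A blow-up phenomenon in the Hamilton--Jacobi equation in an unbounded domain, arXiv:math/0312395.

\bibitem{Kruzhkov} S.N.~Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970).

\bibitem{LeFloch} P.G.~LeFloch, An existence and uniqueness result for two nonstrictly hyperbolic systems, in: Nonlinear Evolution Equations that Change Type, IMA Vol. Math. Appl. 27, Springer, 1990.

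\bibitem{Lions} P.-L.~Lions, Generalized Solutions of Hamilton--Jacobi Equations, Pitman, 1982.

\bibitem{SS} A.M.~Savchuk and A.A.~Shkalikov, Sturm--Liouville operators with singular potentials, Math. Notes 66 (1999).

\bibitem{TH} M.~Tsutsumi and S.~Hatano, Well-posedness of the Cauchy problem for the long wave--short wave resonance equations, Nonlinear Anal. 22 (1994).

\end{thebibliography}

\end{document}
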